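# EXACT VACUUM SPACETIMES FROM NAVIER-STOKES FLOWS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth incompressible Navier-Stokes flow on $\mathbb R^p$, $p\ge2$, with finite Sobolev norms and rapidly decaying initial data is the near-horizon limit of exact solutions of the vacuum Einstein equation in $p+2$ dimensions. This correspondence was previously known as a formal power series. The solutions exist at any Reynolds number, on any compact time interval in the interior of the lifespan of the flow, and are real analytic across the horizon. The Brown-York tensor of the cutoff surface tends to the stress tensor of the fluid. The surface is intrinsically flat up to an error $e^{-c/\sqrt\lambda}$, where $\lambda$ is the near-horizon parameter. In four spacetime dimensions we show that some error is necessary: no nonzero flow has a dual with an exactly flat cutoff surface, bounded pressure, and localized energy and shear stress.

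## 1 Introduction

Bredberg, Keeler, Lysov and Strominger [1] found that the vacuum Einstein equation
$$R_{\mu\nu}=0 \tag{1}$$
in $p+2$ dimensions reduces near a horizon to the incompressible Navier-Stokes equation
$$\partial_tv_i+v_j\partial_jv_i+\partial_iP-\partial^2v_i=0,\qquad \partial_iv_i=0 . \tag{2}$$
The fluid lives on a flat timelike surface $\Sigma_c$ at a distance of order $\sqrt\lambda$ from the horizon. From a solution of (2) they built a metric satisfying (1) in the first few orders of an expansion in $\lambda$, and they suggested that it could be completed to an exact solution. The expansion was soon carried to all orders [2]. A formal series, however, does not show that any spacetime behaves in the way it describes. The purpose of this paper is to construct the spacetimes.

The difficulty is one of time scales. The surface gravity of the horizon is about $1/2\lambda$, while the fluid evolves over times of order one. Errors growing at a rate set by the surface gravity would be amplified by $e^{C/\lambda}$, which no finite order of the expansion can compensate.

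The construction has two steps. First we hold $\Sigma_c$ exactly flat and improve the metric about $\lambda^{-1/2}$ times. This leaves a Ricci tensor of size $e^{-c/\sqrt\lambda}$. Then we locate the horizon, solve the constraints on it exactly, and integrate the Einstein equation away from it by a convergent series which reaches past $\Sigma_c$. The Raychaudhuri equation on the horizon is solved backward in time and the radiative equation forward in time. In these directions both are damped, so the error is not amplified. The outcome, Theorem 1, is an exactly Ricci-flat metric in which $\Sigma_c$ is flat up to $e^{-c/\sqrt\lambda}$. In terms of the hydrodynamic parameter $\epsilon\propto\sqrt\lambda$ of [1], the error is $e^{-c/\epsilon}$.

One might hope to remove this last error. For $p=2$, Theorem 2 shows that this is impossible if the pressure is bounded and the energy and shear stress are localized. It also shows that our rate of convergence for the stress tensor is the best possible at this degree of flatness. For $p\ge3$ we leave exact flatness open. We make no claim of uniqueness, and since the time interval is finite we impose no condition at the past horizon.

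Section 2 discusses earlier work, and section 3 collects what we need about the fluid. Section 4 describes the geometries and states Theorem 1. The two steps of its proof occupy sections 5 and 6. Section 7 gives the obstruction. The curvature is computed in the appendix.

## 2 Relation to earlier work

The fluid description of horizons goes back to Damour and to Price and Thorne [3]. Nonlinear derivative expansions were developed in anti-de Sitter space in [4]. The closest precursor of Theorem 1 is the work of Compère, McFadden, Skenderis and Taylor [2], who extended [1] to every order and showed that each coefficient is regular at the horizon. Relativistic versions appear in [5]. These constructions are formal and do not estimate a remainder. Bredberg and Strominger [6] raised convergence as an unproved assumption, and related hydrodynamic series have since been found to diverge [7]. We do not assume convergence in $\lambda$.

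The general existence theorems known to us do not cover the problem. An and Anderson [8] treat the Dirichlet problem locally in time when the Brown-York tensor is nondegenerate and Lorentzian, but for Rindler space that tensor is degenerate. Moncrief, and Kröncke and Petersen [9], construct analytic vacuum metrics near nondegenerate Killing horizons. Section 6 is an analog of their results for an evolving horizon, with bounds uniform over times of order $1/\lambda$ in units of the inverse surface gravity. Expansions off general null hypersurfaces are studied in [10].

Theorem 2 builds on an observation of [6], that energy conservation obstructs the Dirichlet expansion on a sphere. On the plane energy can escape to infinity, and the obstruction we find there is a weaker, logarithmic one.

Several tools are borrowed. The use of the Bianchi identity and of a conformal factor to handle null constraints comes from the characteristic initial value problem [11]. Iteration on shrinking complex domains follows Neishtadt [12], and the weights of section 6.3 are Nagumo's [13]. The analyticity of the fluid is of the kind proved by Foias and Temam [14]. The horizon is located as in [15], and the damping we use is the red-shift effect [16].

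## 3 The fluid in complex time

Throughout, $v$ solves (2) on $[0,T)\times\mathbb R^p$, has Schwartz initial data, and is continuous in time with values in every Sobolev space $H^m$. Divergence-free Schwartz data determine a unique such solution for some $T>0$, and for $p=2$ one may take $T=\infty$ [17]. We normalize $P=-\partial^{-2}\partial_i\partial_j(v_iv_j)$ and fix a compact interval $I\subset(0,T)$ of positive length. Constants may depend on $p$, $v$ and $I$, but never on $\lambda$. A hat denotes the spatial Fourier transform, and $\mathbb P$ is the projection onto divergence-free fields.

**Lemma 1.** *The function $\hat v(t,k)$ extends holomorphically in $t$ to a complex neighborhood of $I$, where $|\hat v|\le Ce^{-c|k|}$.*

*Proof.* We use Duhamel's formula,
$$v(t)=e^{(t-t_0)\partial^2}v(t_0)-\int_{t_0}^te^{(t-t')\partial^2}\,\mathbb P\,{\rm div}(v\otimes v)\,dt' .$$
On compact subintervals of $[0,T)$, every spatial derivative of $v\otimes v$ is bounded in $L^1$. Taking $t_0=0$ gives $|\hat v|\le C(1+|k|)^{-p-1}$ there.

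Now solve the same equation from any $t_0$ in such a subinterval, in the sector $|{\rm Im}\,t|<{\rm Re}\,t-t_0<\tau\le1$, with norm
$$\sup_{t,k}\,(1+|k|)^{p+1}e^{|k|({\rm Re}\,t-t_0)}|\hat v| .$$
Products are bounded in this norm. Since $|k|-k^2\le(1-k^2)/2$, the heat flow is bounded, and the bilinear term has norm at most $C\sup_k\int_0^\tau|k|e^{-k^2t/2}dt\le C\sqrt\tau$. For a small $\tau$ independent of $t_0$, contraction gives a holomorphic solution. By uniqueness it extends $v$. Finitely many such sectors cover $I$. ∎

Let $t_c$ be the midpoint of $I$. We work on the rhombi
$$Q_\rho=\{t:\ |{\rm Re}\,t-t_c|+|{\rm Im}\,t|/\alpha<\tfrac12|I|+\rho\},\qquad 0<\alpha\le1 .$$
They contain $I$, and their closures fit in any given neighborhood of $I$ when $\alpha$ and $\rho$ are small. Let $t_-$ and $t_+$ be the left and right vertices. Along a segment ending at either one, $|dt|\le2|d\,{\rm Re}\,t|$. Hence for $a>0$,
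$$\Big|\int_{t_-}^te^{-a(t-t')}w(t')dt'\Big|,\quad \Big|\int_t^{t_+}e^{-a(t'-t)}w(t')dt'\Big|\ \le\ \frac2a\sup|w| . \tag{3}$$

## 4 The dual geometries

### 4.1 The metric

Consider
$$ds^2=2\,dt\,dr-F\,dt^2+h_{ij}(dx^i-V^idt)(dx^j-V^jdt),\qquad F=\frac r\lambda+f,\quad h_{ij}=\delta_{ij}+\lambda H_{ij}. \tag{4}$$
When $H$, $V$ and $f$ vanish, this is Rindler space in the near-horizon scaling of [1]. The cutoff surface $\Sigma_c$ is $r=1$. If $H$, $V$ and $f$ vanish there, its induced metric $\gamma_{ab}$ is the flat metric $-dt^2/\lambda+dx_idx_i$.

We write the Brown-York tensor $T_{ab}=2(K\gamma_{ab}-K_{ab})$ as
$$T^{tt}=\lambda^{3/2}e,\qquad T^{ti}=\lambda^{1/2}u_i,\qquad T^{ij}=\lambda^{-1/2}\delta_{ij}+\lambda^{1/2}S_{ij}. \tag{5}$$
The values appropriate to the fluid are $e=v^2$, $u=v$ and
$$S^0_{ij}=P\delta_{ij}+v_iv_j-2\partial_{(i}v_{j)} .$$
In the gauge (4) they arise at leading order from
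$$H_0=(r-1)\big(2\partial_{(i}v_{j)}-v_iv_j\big),\quad V_0=(1-r)v,\quad f_0=(r-1)(P+v^2)+\tfrac34(r-1)^2v^2 . \tag{6}$$

**Theorem 1.** *Let $p\ge2$. There are $c,\lambda_0>0$ such that for each $0<\lambda<\lambda_0$ there is a real analytic metric (4) on $\{t\in I,\ |r|\le2,\ x\in\mathbb R^p\}$ with the following properties.*

*(a) It satisfies $R_{\mu\nu}=0$ exactly.*

*(b) It has a horizon: a null hypersurface $r=\lambda b(t,x)$, with $b=O(1)$, whose generators obey $dx/dt=v+O(\lambda)$.*

*(c) On $\Sigma_c$ the fields $H,V,f$ are $O(e^{-c/\sqrt\lambda})$.*

*(d) The differences $H-H_0$, $V-V_0$, $e-v^2$ and $u-v$ are $O(\lambda)$. The differences $f-f_0$ and $S-S^0$ are $O(\lambda)$ for $p\ge3$, and $O(\sqrt\lambda)$ for $p=2$.*

*The estimates are uniform on the whole region and hold for each derivative.*

### 4.2 The field equations

A prime denotes $\partial_r$. Traces, contractions and the derivative $\nabla$ refer to $h$. Introduce the null vectors and the derivative
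$$n=\partial_r,\qquad \ell=\partial_t+V^i\partial_i+\tfrac12F\partial_r,\qquad D=\partial_t+\mathcal L_V+\tfrac12F\partial_r ,$$
and set
$$G=H',\quad W_i=-h_{ij}(V^j)',\quad \chi=\tfrac12h'=\tfrac\lambda2G,\quad \theta={\rm tr}\,\chi,$$
$$\sigma=\tfrac12Dh=\tfrac12(\partial_t+\mathcal L_V)h+\tfrac14(r+\lambda f)G,\quad s={\rm tr}\,\sigma .$$
The formulas of this subsection are derived in the appendix.

The conditions $R_{ij}=R_{ni}=R_{n\ell}=0$ are equivalent to the *main equations*
$$\big((r+\lambda f)G\big)'+2\lambda(\partial_t+\mathcal L_V)G=2\nabla_{(i}W_{j)}-W_iW_j+2\,{\rm Ric}(h)+\lambda\,(2G\sigma+2\sigma G-sG-\sigma\,{\rm tr}\,G), \tag{7}$$
$$W_i'=\lambda\big(\nabla_i{\rm tr}\,G-\nabla^jG_{ij}-\tfrac12W_i\,{\rm tr}\,G\big), \tag{8}$$
$$f''=\tfrac32|W|^2-{\rm Scal}(h)+\lambda\,(s\,{\rm tr}\,G-G\cdot\sigma). \tag{9}$$
The remaining components are
$$\begin{aligned}R_{nn}&=-\theta'-|\chi|^2,\\ 2R_{\ell i}&=-DW_i-sW_i+2\nabla^j\sigma_{ij}-\nabla_i(2s+F')+\chi_{ij}\nabla^jF,\\ 2R_{\ell\ell}&=-2Ds+F's-2|\sigma|^2+\nabla^2F+W\cdot\nabla F .\end{aligned} \tag{10}$$
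When the main equations hold, the Bianchi identity reads
$$\big[r\partial_r+2+\lambda\,(2\partial_t+2V^i\partial_i+f\partial_r+2f'+2s)\big]R_{nn}=0, \tag{11}$$
$$(\partial_r+\theta)R_{\ell i}=-\tfrac12R_{nn}\partial_iF,\qquad (\partial_r+\theta)R_{\ell\ell}=-(\nabla^i+W^i)R_{\ell i}. \tag{12}$$
Equations (7)–(12) remain valid if $\delta_{ij}$ in (4) is replaced by any $r$-independent metric $\mathring h_{ij}(t,x)$.

Finally, suppose that $H$, $V$ and $f$ in (4) vanish at $r=1$. Then on $\Sigma_c$
$$e=-{\rm tr}\,G,\qquad u=W,\qquad S_{ij}=(f'+{\rm tr}\,G)\delta_{ij}-G_{ij}, \tag{13}$$
$$2R_{\ell i}+\frac1\lambda R_{ni}=-(\partial_tu_i+\partial_jS_{ij}),\qquad 2\lambda R_{\ell\ell}-\frac1{2\lambda}R_{nn}=\lambda\partial_te+\partial_iu_i . \tag{14}$$

### 4.3 Orders of magnitude

We call a $\lambda$-dependent function *regular* if it is real at real points and, for some fixed $\beta>0$ and all small $\lambda$, holomorphic and uniformly bounded on
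$$U_\beta=\{{\rm dist}(t,I)<\beta,\ |r|<3+\beta,\ |{\rm Im}\,x|<\beta\}.$$
We call it *negligible* if it is still regular after multiplication by $e^{c/\sqrt\lambda}$ for some $c>0$. The constants $\beta$ and $c$ may be decreased finitely many times. Both classes are then closed under differentiation. A negligible function stays negligible when multiplied by a regular function or by $1/\lambda$.

Our iterations will have
$$N=\lfloor c_0/\sqrt\lambda\rfloor$$
steps, where $c_0$ is a small constant fixed in section 5.2. If a fixed amount of analyticity is spent in $N$ equal steps, Cauchy's estimate bounds a derivative at each step by a factor $CN$. All the operations below preserve reality.

## 5 Nonlinear solution to exponential accuracy

In this section we prove the following.

**Proposition 1.** *There are regular $H,V,f$ which vanish at $r=1$, obey the estimates (d), and give a metric with negligible Ricci tensor.*

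### 5.1 Norms

For $w=\sum_mr^m\int\hat w_m(t,k)e^{ikx}dk$, with $\hat w_m$ holomorphic on $Q_\rho$, define
$$[w](k)=e^{\rho|k|}\sum_m4^m\sup_{t\in Q_\rho}|\hat w_m(t,k)|,\qquad |w|_\rho=\|[w]\|_{L^1},\qquad \|w\|_\rho=\|[w]\|_{L^1}+\|[w]\|_{L^\infty}.$$
Since $[w\tilde w]\le[w]*[\tilde w]$,
$$|w\tilde w|_\rho\le|w|_\rho|\tilde w|_\rho,\qquad \|w\tilde w\|_\rho\le|w|_\rho\|\tilde w\|_\rho . \tag{15}$$
A uniform bound on $|w|_\rho$ makes a real $w$ regular.

Let $Jw=r^{-1}\int_0^rw$. The operators $J$, $J\partial_r$ and $\int_1^r$ are bounded in both norms. So are multiplication by $r$, evaluation at $r=1$, and bounded Fourier multipliers. A derivative $\partial_t$ or $\partial_i$ costs $C/(\rho-\tilde\rho)$ on passing from $\rho$ to $\tilde\rho<\rho$. By Lemma 1 we can fix $\alpha$ and $\rho_0$ so that $\|v\|_{4\rho_0}$ is finite.

We must invert the Laplacian, and we do so with an infrared cutoff. Let $\Gamma$ be the multiplier equal to $-1/k^2$ for $|k|>e^{-N}$ and to zero otherwise. Put $\Lambda=N$ for $p=2$ and $\Lambda=1$ for $p\ge3$, so that $\int_{e^{-N}<|k|<1}k^{-2}dk\le C\Lambda$. Writing $\partial$ for a spatial derivative,
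$$\|\partial\partial\Gamma q\|_\rho+|\partial\Gamma q|_\rho\le C\|q\|_\rho,\qquad |\Gamma q|_\rho\le C\Lambda\|q\|_\rho,\qquad \|\partial\Gamma q\,\partial\Gamma\tilde q\|_\rho\le C\Lambda\|q\|_\rho\|\tilde q\|_\rho . \tag{16}$$
The first bound uses the local integrability of $1/|k|$. The last uses the Cauchy-Schwarz inequality on the convolution.

### 5.2 The solution

Separating the terms which survive at $\lambda=0$, the main equations become
$$(rG)'-2\partial_{(i}W_{j)}+W_iW_j=\lambda\mathcal N_1-\lambda(fG)',\qquad W'=\lambda\mathcal N_2,\qquad f''-\tfrac32W_iW_i=\lambda\mathcal N_3 .$$
We need three facts about the $\mathcal N_a$, all visible in (7)–(9):

- They are polynomials in $\lambda$, $r$, $h^{-1}$ and $\lambda f$, and in $H,G,V,W$ and their $t$ and $x$ derivatives.
- Each monomial has a factor $H$ or $G$, possibly differentiated.
- Each monomial has at most two derivatives in total, and at most one in the case of $\mathcal N_2$.

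Take as unknown $X=(q,Y,G,f)$, where $q$ is independent of $r$ and $f|_1=0$. Here $|_1$ means evaluation at $r=1$. Set
$$W=Y+\partial\Gamma q,\qquad H=\int_1^rG,\qquad V=-\int_1^rh^{-1}W,\qquad y=Y|_1 .$$
Then $\Sigma_c$ is exactly flat. We seek to solve
$$\begin{aligned}q&=\lambda\,\partial_t{\rm tr}\,G|_1,\\ Y-y&=\lambda\int_1^r\mathcal N_2,\\ G-J\big(2\partial_{(i}W_{j)}-W_iW_j\big)&=\lambda J\big(\mathcal N_1-(fG)'\big),\\ f'-(\partial^{-2}\partial_i\partial_j-\delta_{ij})G_{ij}|_1-\tfrac32\int_1^rW_iW_i&=\lambda\int_1^r\mathcal N_3-\lambda\Gamma\partial_t^2{\rm tr}\,G|_1,\end{aligned} \tag{17}$$
subject to the linear conditions
$$\partial_ty=\mathbb P\,{\rm div}\,G|_1,\qquad \partial_iy_i=0 . \tag{18}$$

The point $X_0=(0,v,H_0',f_0)$ annihilates the left sides of (17). For $X_0$, condition (18) is precisely the Navier-Stokes equation. We can therefore write (17) as
$$\mathcal M(X-X_0)=\mathcal R(X).$$
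Here $\mathcal M$ is the linearization of the left sides at $X_0$. The remainder $\mathcal R$ consists of the right sides together with the terms quadratic in $W-v$. We measure unknowns $X$ and sources $Z$ by
$$\|X\|_\rho=\|q\|_\rho+\|Y\|_\rho+\|\partial Y\|_\rho+\|G\|_\rho+\Lambda^{-1}|f'|_\rho,$$
$$\|Z\|_\rho=\|Z_1\|_\rho+\|Z_2\|_\rho+\|\partial Z_2\|_\rho+\|Z_3\|_\rho+\Lambda^{-1}|Z_4|_\rho .$$

**Lemma 2.** *Let $\rho_0\le\rho\le2\rho_0$, let $Z_1$ be independent of $r$, and let $Z_2|_1=0$. Then $\mathcal M\,\delta X=Z$ has a solution $\delta X=\mathcal M_\rho^{-1}Z$ obeying (18), with $\|\delta X\|_\rho\le C\|Z\|_\rho$. The constant is independent of $\rho$ and $N$.*

*Proof.* The first three equations give
$$\delta q=Z_1,\qquad \delta Y=\delta y+Z_2,\qquad \delta G=2J\big(\partial_{(i}\delta W_{j)}-v_{(i}\delta W_{j)}\big)+Z_3 .$$
Thus $\delta G|_1=2\partial_{(i}\delta y_{j)}-2v_{(i}\delta y_{j)}+\Xi$, where $\Xi$ depends only on $Z$. By (15) and (16), $\|\Xi\|_\rho\le C\|Z\|_\rho$. Condition (18) holds if
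$$\delta y=\mathcal K\big(\Xi-2v_{(i}\delta y_{j)}\big),\qquad \mathcal Kw=\int_{t_-}^te^{(t-t')\partial^2}\mathbb P\,{\rm div}\,w\,dt' .$$
Insert a weight $e^{-M(t-t_-)}$ inside the supremum defining $[\,\cdot\,]$. This gives an equivalent norm and does not change the bound for multiplication by $v$. By (3), $\mathcal K$ then has norm at most $C\sup_k|k|/(M+k^2)\le CM^{-1/2}$, and $\partial\mathcal K$ has norm at most $C$. For a large fixed $M$, a Neumann series gives $\delta y$ with $\|\delta y\|_\rho+\|\partial\delta y\|_\rho\le C\|\Xi\|_\rho$. This bounds $\delta Y$ and $\delta G$. The fourth equation then determines and bounds $\delta f'$. ∎

The norm of $X_0$ is finite at $3\rho_0$, so $\|\mathcal R(X_0)\|_{2\rho_0}\le C\lambda$. Hence $X_1=X_0+\mathcal M_{2\rho_0}^{-1}\mathcal R(X_0)$ obeys $\|X_1-X_0\|_{2\rho_0}\le C_1\lambda$, with $C_1$ independent of $c_0$.

If $X$ and $\tilde X$ lie within $2C_1\lambda$ of $X_0$ in the norm $\|\cdot\|_\rho$, then for small $\lambda$
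$$\|\mathcal R(X)-\mathcal R(\tilde X)\|_{\rho-\rho_0/N}\le C\lambda N^2\,\|X-\tilde X\|_\rho . \tag{19}$$
To see this, we list the Lipschitz constants of the terms and use $\Lambda\le N$.

- In the $\mathcal N_a$, expand $h^{-1}$ in its Neumann series. Estimate one factor $H$ or $G$ in $\|\cdot\|$ and the other factors in $|\cdot|$. There are at most two derivatives, counting the extra one in the norm of $Z_2$. These terms give $C\lambda N^2$.
- The term $\lambda\partial_t{\rm tr}\,G$ gives $C\lambda N$.
- The term $\lambda\Gamma\partial_t^2{\rm tr}\,G$ gives $C\lambda N^2$, because the factor $\Lambda$ in (16) cancels against the weight on $Z_4$.
- The term $\lambda J(fG)'$ gives $C\lambda\Lambda$, because $J\partial_r$ is bounded.
- The terms quadratic in $W-v$ give $C\lambda\Lambda$, by (15) and (16).

Now put $\rho_j=2\rho_0-j\rho_0/N$ for $1\le j\le N$, and define
$$X_{j+1}=X_j+\mathcal M_{\rho_j}^{-1}\big(\mathcal R(X_j)-\mathcal R(X_{j-1})\big).$$
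Since $\lambda N^2\le c_0^2$, we can fix $c_0$ so that Lemma 2 and (19) together give a factor at most $\frac12$. By induction $\|X_{j+1}-X_j\|_{\rho_j}\le2^{-j}C_1\lambda$, and the iterates stay within $2C_1\lambda$ of $X_0$. Every iterate obeys (18), and $\mathcal M(X_N-X_0)=\mathcal R(X_{N-1})$. Therefore
$$\|X_N-X_0\|_{\rho_0}\le2C_1\lambda,\qquad \|\mathcal M(X_N-X_0)-\mathcal R(X_N)\|_{\rho_0}\le C2^{-N}. \tag{20}$$

We take the metric defined by $X_N$. The first bound shows that its fields are regular. With (13) it also gives (d), since the error in $f$ is $O(\lambda\Lambda)$. The second bound shows that (17) holds up to negligible errors. Differentiating in $r$, the same is true of the main equations.

### 5.3 The constraints

On $\Sigma_c$ we have $u=y+\partial\Gamma q$. Up to negligible errors, the first and last equations of (17) give
$$f'+{\rm tr}\,G=\partial^{-2}\partial_i\partial_jG_{ij}-\Gamma\partial_tq$$
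there. Together with (13) and (18), this makes $\partial_tu_i+\partial_jS_{ij}$ negligible. Similarly, $\lambda\partial_te+\partial_iu_i$ differs negligibly from $(\partial^2\Gamma-1)q$. The latter has a bounded Fourier transform supported in $|k|\le e^{-N}$, so it is negligible too. Thus both expressions in (14) are negligible.

The identities (11) and (12) now hold with negligible sources. On holomorphic functions, $r\partial_r+2$ has the inverse $w\mapsto\int_0^1z\,w(zr)\,dz$, which is bounded in the supremum norm on discs. Let $A_j$ be the supremum of $|R_{nn}|$ on $U_{\beta(1-j/2N)}$. Then $A_0\le C$, and (11) gives
$$A_{j+1}\le C\lambda N A_j+Ce^{-c/\sqrt\lambda}.$$
Since $\lambda N\to0$, after $N$ steps we find that $R_{nn}$ is negligible. By (14), $R_{\ell i}$ and $R_{\ell\ell}$ are then negligible at $r=1$. Integrating (12) in $r$ shows that they are negligible everywhere. This proves Proposition 1.

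## 6 The exact solution

The second step makes no reference to the fluid.

**Proposition 2.** *Suppose that $H,V,f$ are regular and that the Ricci tensor of (4) is negligible. Then for small $\lambda$ there is an analytic Ricci-flat metric of the form (4) on $\{t\in I,\ |r|\le2\}$ whose fields differ from $H,V,f$ by $O(e^{-c/\sqrt\lambda})$, as does each derivative. It has a null hypersurface $r=\lambda b$, with $b$ regular, whose generators have velocity $V|_{r=0}+O(\lambda)$.*

Theorem 1 follows from Propositions 1 and 2, since a change of this size alters $e$, $u$ and $S$ by exponentially small amounts.

### 6.1 Locating the horizon

The substitution $r=\tilde r+\lambda b(t,x)$ preserves the form (4), with
$$\tilde V=V-\lambda\nabla b,\qquad \tilde F=F-2\lambda(\partial_t+V^i\partial_i)b+\lambda^2|\nabla b|^2 .$$
The surface $\tilde r=0$ is null if $\tilde F$ vanishes on it, that is, if
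$$b=\big[-f+2\lambda(\partial_t+V^i\partial_i)b-\lambda^2|\nabla b|^2\big]_{r=\lambda b}.$$
Iterate this equation $N$ times from $b=0$, on the shrinking domains used in section 5.3. The iterates are bounded by $\sup|f|+1$, and successive differences decrease by a factor $C\lambda N$. We obtain a regular $b$ for which $\tilde F|_{\tilde r=0}$ is negligible. We subtract this negligible function from $\tilde F$.

Next we label the generators by setting $x=\Phi(t,\tilde x)$, where
$$\partial_t\Phi=\tilde V(t,0,\Phi),\qquad \Phi(t_c,\tilde x)=\tilde x .$$
For real $t$ we have $|{\rm Im}\,\tilde V(t,0,x)|\le C|{\rm Im}\,x|$. By Gronwall's inequality, the forward and backward flows of a thin enough strip stay in the domain of $\tilde V$. They then extend a fixed distance into complex time. So $\Phi$ and its inverse differ from the identity by regular functions.

Dropping tildes, we again have a metric (4) with regular fields and negligible Ricci tensor, but now
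$$h=\mathring h(t,x)+\lambda H,\qquad f|_{r=0}=V|_{r=0}=0 . \tag{21}$$
Here $\mathring h=\Phi^*\delta$ and its inverse are regular. On the horizon $r=0$ we have $D=\partial_t$ and $\nabla F=0$.

### 6.2 Solving the constraints

Replace $h$ by $\Omega^2h$. By (10), the new $R_{\ell\ell}$ vanishes on the horizon if
$$\partial_t^2\Omega-\Big(\frac1{2\lambda}+\frac{f'}2-\frac{2s}p\Big)\partial_t\Omega=\frac{R_{\ell\ell}}p\,\Omega\qquad\text{at } r=0,$$
where the coefficients are those of the old metric. Solve this linear equation on a rhombus, with $\Omega=1$ and $\partial_t\Omega=0$ at the *right* vertex. The second bound in (3) gives, for each $x$,
$$\sup|\partial_t\Omega|\le C\lambda\big(\sup|\partial_t\Omega|+\sup|R_{\ell\ell}|\,\sup|\Omega|\big).$$
Also $\sup|\Omega-1|\le C\sup|\partial_t\Omega|$. Hence $\Omega-1$ is negligible on the horizon.

Extend $\Omega$ off the horizon by
$$\Omega''+\frac{2\theta}p\,\Omega'=\frac{R_{nn}}p\,\Omega,\qquad \Omega'|_{r=0}=0 .$$
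Then $\Omega-1$ is negligible, and by (10) the new $R_{nn}$ vanishes identically.

Finally, let $\xi_i(t,x)$ solve $(\partial_t+s)\xi_i=2R_{\ell i}$ on the horizon of the new metric, with $\xi(t_c,x)=0$. It is negligible. Replacing $V$ by $V-r\,h^{-1}\xi$ adds $\xi$ to $W|_{r=0}$, and so makes $R_{\ell i}$ vanish on the horizon. It does not affect $R_{nn}$ or $R_{\ell\ell}|_{r=0}$.

After these negligible changes, (21) still holds and
$$R_{nn}=0,\qquad R_{\ell i}|_{r=0}=R_{\ell\ell}|_{r=0}=0 . \tag{22}$$
We call this metric the background and mark its fields with a bar.

### 6.3 Integrating off the horizon

We now solve the main equations exactly. Put
$$G=\bar G+\delta G,\quad H=\bar H+\int_0^r\delta G,\quad W=\bar W+\delta W,\quad V=-\int_0^rh^{-1}W,\quad f=\bar f+\delta f .$$
We require $\delta G=0$ at the *left* vertex of a smaller rhombus $Q$, and $\delta W=\delta f=\delta f'=0$ at $r=0$. The corrections are then determined by
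$$z_1=(2\lambda\partial_t+r\partial_r+1)\,\delta G,\qquad z_2=\delta W',\qquad z_3=\delta f'' .$$

Choose $Q$ and $\beta$ so that the closure of $Q\times\{|{\rm Im}\,x|<2\beta\}$ lies in the domain of the background. Let $d(x)=\min(1,\,2-|{\rm Im}\,x|/\beta)$. For holomorphic $w(t,x)$ put $\langle w\rangle_m=\sup d^m|w|$. Cauchy's estimate on a disc of radius $\beta d(x)/(m+2)$ gives Nagumo's inequality
$$\langle\partial w\rangle_{m+1}\le C(m+1)\langle w\rangle_m . \tag{23}$$
For $w=\sum r^mw_m$ and $j=0,1$, define Banach spaces $B_j$ by the norms
$$\|w\|_{B_j}=\sum_m3^m\langle w_m\rangle_{2m+j}.$$
Then $B_0$ is a Banach algebra, $B_0\subset B_1$, and $B_0B_1\subset B_1$. Multiplication by $r$ maps $B_1$ to $B_0$, and $J$ is bounded on $B_0$. The background fields and their derivatives are uniformly bounded in $B_0$.

Take $z=(z_1,z_2,z_3)\in B_0\times B_1\times B_0$. The Taylor coefficients of $\delta G$ obey $(2\lambda\partial_t+m+1)\delta G_m=z_{1,m}$, so (3) gives
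$$\langle\delta G_m\rangle_{2m}\le\frac2{m+1}\langle z_{1,m}\rangle_{2m}. \tag{24}$$
This is the red-shift estimate. Its constant is independent of $\lambda$.

We also have $\delta H_{m+1}=\delta G_m/(m+1)$ and $\delta W_{m+1}=z_{2,m}/(m+1)$. By (23), each factor $1/(m+1)$ pays for one spatial derivative. In particular,
$$\langle\partial\partial\,\delta H_{m+1}\rangle_{2m+2}\le C\langle z_{1,m}\rangle_{2m},\qquad \langle\partial\,\delta W_{m+1}\rangle_{2m+2}\le C\langle z_{2,m}\rangle_{2m+1}.$$
We conclude that, uniformly in $\lambda$:

- $\|z_1\|_{B_0}$ bounds $\partial\delta G$ in $B_1$. It bounds $\delta G$, $r\delta G'$, $r\partial\delta G$, $\delta H$, $\partial\delta H$, $\partial\partial\delta H$ and $\lambda\partial_t\delta H$ in $B_0$.
- $\|z_2\|_{B_1}$ bounds $\delta W$ and $\partial\delta W$ in $B_0$.
- $\|z_3\|_{B_0}$ bounds $\delta f'$ and $\delta f/r=J\delta f'$ in $B_0$.

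For small $\lambda$ and $z$ in the unit ball, it follows that $h^{-1}$, $V/r=-J(h^{-1}W)$, $\partial V$ and $\sigma$ are bounded Lipschitz functions of $z$ with values in $B_0$.

In (7), keep $(2\lambda\partial_t+r\partial_r+1)G$ on the left and move everything else to the right. By (21), the two transport terms so moved can be written as
$$\lambda fG'=\lambda\,(f/r)(rG'),\qquad 2\lambda V^i\partial_iG=2\lambda\,(V^i/r)(r\partial_iG),$$
and both lie in $B_0$. This is why the horizon had to be located first. All other terms on the right of (7) and (9) lie in $B_0$ by the list above. The right side of (8) is affine in $\partial G$ with coefficients in $B_0$, so it lies in $B_1$.

Subtracting the background values of the left sides, we obtain a fixed point equation $z=\mathcal T(z)$. The value $\mathcal T(0)$ is the error of the background in the main equations, and has norm $O(e^{-c/\sqrt\lambda})$.

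The component $\mathcal T_2$ has an overall factor $\lambda$, so its Lipschitz constant is $O(\lambda)$. In $\mathcal T_1$ and $\mathcal T_3$, the $z$-dependent terms without an explicit $\lambda$ involve only $W$, $h=\mathring h+\lambda H$ and their spatial derivatives. These components therefore have Lipschitz constant $O(1)$ in $z_2$, and $O(\lambda)$ in $z_1$ and $z_3$. In the norm
$$\|z_1\|_{B_0}+M\|z_2\|_{B_1}+\|z_3\|_{B_0},$$
the Lipschitz constant of $\mathcal T$ is at most $C/M+CM\lambda$. This is below $\frac12$ for a large fixed $M$ and small $\lambda$.

Hence $\mathcal T$ has a fixed point of norm $O(e^{-c/\sqrt\lambda})$. It gives a holomorphic solution of the main equations on $Q\times\{|r|<3\}\times\{|{\rm Im}\,x|<\beta\}$.

### 6.4 Propagation of the constraints

The identities (11) and (12) now hold exactly. Each Taylor coefficient of $R_{nn}$ is an algebraic function of finitely many Taylor coefficients of $h$ at the same $(t,x)$. Each $\delta H_m$ tends to zero as $t\to t_-$. By (22), so does each coefficient of $R_{nn}$.

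Suppose that $R_{nn}$ does not vanish identically, and let $r^mA(t,x)$ be its lowest nonzero term. Since $f$ and $V$ vanish at $r=0$, equation (11) gives
$$2\lambda\partial_tA+\big[(m+2)(1+\lambda f')+2\lambda s\big]_{r=0}A=0 .$$
This is a linear equation with bounded coefficients, and $A\to0$ at $t_-$. So $A=0$, a contradiction. Hence $R_{nn}=0$.

On the horizon, $R_{\ell i}$ and $R_{\ell\ell}$ depend only on the horizon values of $h$, $W$ and $f'$. Section 6.3 did not change these, so both components still vanish there. By (12) they vanish everywhere, and the metric is Ricci-flat.

The surface $r=0$ is null because $F$ vanishes on it. Undoing the two coordinate changes of section 6.1, and using Cauchy's estimate for the derivatives, we obtain Proposition 2. This completes the proof of Theorem 1.

## 7 An obstruction in four dimensions

Let $p=2$. Viscosity reduces the kinetic energy, but on a flat $\Sigma_c$ the Brown-York energy is locally conserved. The difference must flow to infinity. On the plane, the pressure which drives this flow grows logarithmically with distance. We now make this quantitative, without assuming the gauge (4).

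Consider any family of smooth vacuum metrics with timelike hypersurfaces $\Sigma_c=I\times\mathbb R^2$, and define $e,u,S$ by (5). We call it a *localized dual of $v$ with defect* $\mu=\mu(\lambda)\ge0$ if the following hold uniformly on $\Sigma_c$.

1. The induced metric and its first derivatives differ from those of $-dt^2/\lambda+dx_idx_i$ by $O(\mu)$.
2. The fields $e,u,S$ are bounded independently of $\lambda$.
3. After changing $e$ and $S$ by terms which are pointwise $O(\mu)$, the Fourier transform of $e-v^2$ tends to zero uniformly as $\lambda\to0$, and the traceless part of $S$ is bounded in $L^2(\mathbb R^2)$.

The condition on $e$ holds, for example, if $e\to v^2$ in $L^1$. By (13), (20) and Proposition 2, the metrics of Theorem 1 form a localized dual with $\mu=e^{-c/\sqrt\lambda}$.

**Theorem 2.** *Let $p=2$ and $v\ne0$. For small $\lambda$, every localized dual with defect $\mu\le\lambda^{16}$ has $\mu>0$ and*
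$$\sup_{\Sigma_c}|S_{ii}-S^0_{ii}|\ \ge\ c\,\lambda\log(1/\mu). \tag{25}$$

Since $S$ is bounded, (25) implies $\mu\ge e^{-C/\lambda}$. At $\mu=e^{-c/\sqrt\lambda}$ it shows that the rate $\sqrt\lambda$ in Theorem 1(d) is sharp.

*Proof.* The flow continues for all $t>0$, and by Lemma 1 the function $E(t)=\int v^2dx$ is real analytic there. It is nonnegative and nonincreasing. If it were affine on $I$, it would be affine for all $t>0$ and hence constant. Since $\partial_tE=-2\int|\partial v|^2dx$, this would force $v=0$. So there is a smooth $\psi(t)$, supported in the interior of $I$, with $\int E\,\partial_t^2\psi\,dt=1$.

For large $L$ let
$$\varphi(x)=\frac1{\log L}\int_L^{L^2}e^{-x^2/a^2}\,\frac{da}a .$$
In two dimensions $\partial^2e^{-x^2/a^2}=2a\,\partial_a(a^{-2}e^{-x^2/a^2})$. Hence
$$\|\partial^2\varphi\|_{L^1}\le\frac{4\pi}{\log L},\qquad \|\partial_i\partial_j\varphi\|_{L^2}\le\frac CL,\qquad \|\varphi\|_{W^{2,1}}\le CL^4 . \tag{26}$$
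Moreover $\|\hat\varphi\|_{L^1}$ is independent of $L$, $0\le\varphi\le1$, and $\varphi\to1$ pointwise as $L\to\infty$.

In vacuum, the Codazzi equation says that $T^{ab}$ is covariantly conserved on $\Sigma_c$. Integrate this law against the covector $\zeta_t=\varphi\,\partial_t\psi$, $\zeta_i=-\psi\,\partial_i\varphi$. The Christoffel symbols and the relative change of the volume element are $O(\mu)$, while $T^{ab}=O(\lambda^{-1/2})$. The terms in $T^{ti}$ cancel from $T^{ab}\partial_a\zeta_b$. Dividing by $\sqrt\lambda$ and using $\partial_i\partial_jS^0_{ij}=0$, we find
$$\lambda\int e\,\varphi\,\partial_t^2\psi=\int\psi\,(S_{ij}-S_{ij}^0)\,\partial_i\partial_j\varphi+O(\mu L^4/\lambda).$$

The changes allowed in condition 3 are absorbed in the last term. With them, the left side is at least $\lambda/2$ for all small $\lambda$ and all $L$ above a fixed threshold. Split $S-S^0$ into its trace and its traceless part, and apply (26). This gives
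$$\frac\lambda2\le\frac{C}{\log L}\sup|S_{ii}-S_{ii}^0|+\frac CL+\frac{C\mu L^4}\lambda .$$
If $\mu=0$, letting $L\to\infty$ gives a contradiction. Otherwise take $L=\mu^{-1/8}$. The last two terms are then $O(\lambda^2)$, and (25) follows. ∎

## A Appendix

Here we derive the formulas of section 4.2. Put $\omega=W/2$, $\kappa=F'/2$ and $a=\nabla F/2$. Let $U,\tilde U$ be tangent to the surfaces of constant $t$ and $r$. We have $g(n,\ell)=1$ and
$$[n,\ell]=\kappa n-2\omega,\qquad [n,U]=U',\qquad [\ell,U]=DU-a(U)n .$$
The following connection is metric and torsion-free, so it is the spacetime connection:
$$\begin{aligned}&\tilde\nabla_nn=0,\qquad \tilde\nabla_n\ell=-\omega,\qquad \tilde\nabla_\ell n=\omega-\kappa n,\qquad \tilde\nabla_\ell\ell=\kappa\ell+a,\\ &\tilde\nabla_Un=\chi U+\omega(U)n,\qquad \tilde\nabla_nU=U'+\tilde\nabla_Un,\\ &\tilde\nabla_U\ell=\sigma U-\omega(U)\ell,\qquad \tilde\nabla_\ell U=DU-a(U)n+\tilde\nabla_U\ell,\\ &\tilde\nabla_U\tilde U=\nabla_U\tilde U-\sigma(U,\tilde U)n-\chi(U,\tilde U)\ell .\end{aligned}$$
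In particular ${\rm div}\,n=\theta$, ${\rm div}\,\ell=s+\kappa$ and ${\rm div}\,U=\nabla_iU^i$.

We use the identity
$${\rm Ric}(X,Y)={\rm div}(\tilde\nabla_XY)-X({\rm div}\,Y)-\tilde\nabla_\mu X^\nu\tilde\nabla_\nu Y^\mu .$$
Choosing $U'=DU=0$ at the point in question, the last contraction is as follows.

| $(X,Y)$ | $\tilde\nabla_\mu X^\nu\tilde\nabla_\nu Y^\mu$ |
|---|---|
| $(n,n)$ | $\chi\cdot\chi$ |
| $(U,n)$ | $\chi\cdot\nabla U$ |
| $(\ell,n)$ | $\chi\cdot\sigma-2\,\omega\cdot\omega$ |
| $(U,\ell)$ | $\sigma\cdot\nabla U-\kappa\,\omega(U)-\chi(a,U)$ |
| $(\ell,\ell)$ | $\sigma\cdot\sigma-2\,\omega\cdot a+\kappa^2$ |
| $(U,U)$ | $\nabla_iU^j\nabla_jU^i-4\,\chi U\cdot\sigma U+2\,\omega(U)^2$ |

This gives (10). With $\sigma'=D\chi+\kappa\chi-2\nabla_{(i}\omega_{j)}$, it also gives
$$\begin{aligned}R_{ni}&=\omega_i'+\theta\omega_i+\nabla^j\chi_{ij}-\nabla_i\theta,\\ R_{n\ell}&=\nabla\cdot\omega-\kappa'-\kappa\theta-D\theta-\chi\cdot\sigma+2|\omega|^2,\\ R_{ij}&=\big[{\rm Ric}(h)-2D\chi-(2\kappa+s)\chi-\theta\sigma+2\chi\sigma+2\sigma\chi\big]_{ij}+2\nabla_{(i}\omega_{j)}-2\omega_i\omega_j .\end{aligned}$$
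The last and the first of these yield (7) and (8). Since ${\rm tr}\,D\chi=D\theta+2\chi\cdot\sigma$,
$$2R_{n\ell}-h^{ij}R_{ij}=-2\kappa'+6|\omega|^2-{\rm Scal}(h)+2(s\theta-\chi\cdot\sigma),$$
which yields (9).

When the main equations hold, the scalar curvature vanishes. With $B^i=h^{ij}R_{\ell j}$, the Ricci tensor with raised indices is then
$$R_{nn}\,\ell\otimes\ell+R_{\ell\ell}\,n\otimes n+B\otimes n+n\otimes B .$$
The $\ell$ component of its divergence is $(D+s+2\kappa)R_{nn}$, which gives (11) on multiplication by $2\lambda$. The tangential and $n$ components give (12).

On a flat $\Sigma_c$ we have $a=0$, $\sigma=\chi/2\lambda$ and $\partial_t=\ell-n/2\lambda$. The unit normal is $\sqrt\lambda\,(\ell+n/2\lambda)$. The connection above gives
$$K_{ij}=\chi_{ij}/\sqrt\lambda,\qquad K_{ti}=\omega_i/\sqrt\lambda,\qquad K_{tt}=-\kappa/\sqrt\lambda ,$$
and hence (13). Equations (14) follow by substitution in the Ricci components, using $s'=D\theta+\kappa\theta-2\nabla\cdot\omega$.
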